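\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{The Le Cam Distance Between Repeated Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the exponential rate of the Le Cam distance between $n$ repetitions of two experiments, for every pair of experiments on a finite state space.
The $n$th root of the distance converges to the largest multivariate Chernoff coefficient among the sets of states on which the experiments are not equivalent.
Earlier results give the limit when the two experiments have different Chernoff indices.
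Our formula needs no regularity condition, and problems with two actions attain it.
For experiments in which no signal rules out a state, we also identify which one-sided deficiencies decay at this rate.
A one-sided deficiency need not have a rate at all: with three states, every set closed under addition is the set of sample sizes at which some experiment Blackwell dominates another.
\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

A statistician who can draw $n$ independent observations from either of two experiments, $\mu$ or $\nu$, may ask how much the choice matters. The standard answer is the {\it Le Cam distance} $\Delta(\mu^n,\nu^n)$. It is the largest difference between the optimal expected payoffs under the two samples, over all decision problems with payoffs in $[0,1]$. When there are finitely many states and both experiments identify them, this distance vanishes exponentially fast. We ask for the exact rate.

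The classical result is due to \citet{torgersen1981}. Let $C(\mu)$ be the {\it Chernoff index} of $\mu$, that is, the Chernoff coefficient of the two states that are hardest to tell apart. He shows that the distance from $\mu^n$ to full information is $C(\mu)^{n+o(n)}$. The triangle inequality then gives
\begin{equation}\label{eq:old}
\lim_{n\to\infty}\Delta(\mu^n,\nu^n)^{1/n}=\max\{C(\mu),C(\nu)\}
\qquad\text{if } C(\mu)\neq C(\nu).
\end{equation}
If the indices tie, this argument gives only an upper bound. Yet a tie is the only case in which the two samples can be exponentially closer to each other than to full information. Ties also arise naturally, for example when one experiment adds to the other a test that says nothing about the hardest pair. To our knowledge, neither the value nor the existence of the limit was known in this case.

Theorem~\ref{thm:distance} solves the problem for all pairs of experiments. For a set $S$ of states, consider the {\it multivariate Chernoff coefficient}, which with finitely many signals is
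\[
C_S(\mu)=\inf_{\alpha}\sum_{x}\prod_{i\in S}\mu_i(x)^{\alpha_i}.
\]
Here $\mu_i$ is the signal distribution in state $i$, and $\alpha$ ranges over positive weights on $S$ that sum to one. Let $\D$ collect the sets $S$ on which $\mu$ and $\nu$ are not Blackwell equivalent. We prove that
\[
\lim_{n\to\infty}\Delta(\mu^n,\nu^n)^{1/n}=\max_{S\in\D}\max\{C_S(\mu),C_S(\nu)\}.
\]
Thus a set of states on which the experiments agree contributes nothing, however hard its states are to distinguish. A set on which they disagree contributes its full coefficient, however slight the disagreement. Unlike (\ref{eq:old}), the answer cannot be expressed through pairs of states alone.

The distance is the larger of two {\it deficiencies}, each measuring how well one sample can simulate the other. Theorem~\ref{thm:direction} determines which of them decay at the rate of the distance, assuming that no signal rules out a state. In particular, both do when the experiments are equivalent on every pair of states.

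One might expect that each deficiency always has an exponential rate of its own. Theorem~\ref{thm:semigroup} shows that this is false. With three states, $\mu^n$ can Blackwell dominate $\nu^n$ for every even $n$, while the deficiency is at least exponentially large for every odd $n$. More generally, the sets of sample sizes at which one experiment can dominate another are exactly the sets closed under addition.

Section~\ref{sec:application} gives two applications. The first computes the loss from recording a summary of each observation. The second asks whether adjusting the size of one sample can bring it exponentially closer to the other.

\subsection{Related Literature}

The closest work is \citet{torgersen1981}, which builds on \citet{chernoff1952}. Besides the rate behind (\ref{eq:old}), Torgersen expresses the error exponents of confidence sets of fixed size through Hellinger transforms. \citet{mishra2024} show that $C_S$ governs the error in naming one state of $S$ that is not the true one. \citet{moscarini2002} use the Chernoff index to rank experiments in a fixed decision problem. These papers evaluate each experiment separately. We need to bound from below a difference of two values that may have the same exponential order.

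A second literature, starting from a question of \citet{blackwell1951}, asks when $\mu^n$ dominates $\nu^n$ exactly. \citet{mu2021} answer this for generic bounded experiments with two states. \citet{farooq2024} and \citet{haapasalo2026} give sufficient conditions for many states, in the form of strict inequalities between multivariate R\'enyi divergences. \citet{liu2026} refutes a many-state conjecture of \citet{mu2021} with an example in which dominance fails for every $n$, and leaves the size of the deficiency as a separate question. Our proof of Theorem~\ref{thm:semigroup} uses the same obstruction as his, namely the equality case of the inequality of arithmetic and geometric means. We arrange for it to disappear at a prescribed set of sample sizes.

Approximate comparisons have also been studied in other regimes. \citet{lipka2024} obtain error exponents for converting two-state experiments when one state must be reproduced exactly. \citet{lecam1974} and \citet{mammen1986} bound the information in additional observations for finite-dimensional models, where the rates are polynomial.

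Three standard ideas enter the proofs. We expand value functions by inclusion--exclusion, an expansion also known as the anchored decomposition \citep[e.g.,][]{kuo2010}. We localize Laplace transforms at exposed points, as in the G\"artner--Ellis theorem \citep[see][]{dembo1998}. Finally, Lemma~\ref{lem:connected} is a quantitative relative of the theorem of \citet{halmos1949} that pairwise sufficiency implies sufficiency.

\section{Setting}\label{sec:setting}

Fix a finite state space $\Theta$ with $k\geq2$ elements. An \term{experiment} $\mu$ is a family $(\mu_i)_{i\in\Theta}$ of probability measures on a standard Borel space of signals. We write $\mu^n$ for $n$ independent repetitions of $\mu$, and $\mu|S$ for its restriction to $S\subseteq\Theta$. Given a dominating measure $\lambda$, the \term{likelihood vector} of a signal is $p=(d\mu_i/d\lambda)_{i\in\Theta}$. For a continuous $f:\R_+^\Theta\to\R$ that is homogeneous (always meaning positively homogeneous of degree one), let
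\[
\mu[f]:=\int f(p)\,d\lambda .
\]
This number does not depend on $\lambda$. We use the same notation when $f$ involves only some coordinates.

We say that $\mu$ \term{Blackwell dominates} $\nu$ if some Markov kernel $\psi$ satisfies $\psi\mu_i=\nu_i$ for all $i$. Two experiments are \term{equivalent} if each dominates the other. Both relations are preserved by products. The \term{deficiency} and the \term{Le Cam distance} are
\[
\delta(\mu,\nu):=\inf_\psi\max_{i}\sup_{F}|\psi\mu_i(F)-\nu_i(F)|,
\qquad
\Delta(\mu,\nu):=\max\{\delta(\mu,\nu),\delta(\nu,\mu)\},
\]
where $F$ ranges over events.

A decision problem consists of a prior $q$, a finite action set $A$, and payoffs $u:A\times\Theta\to[0,1]$. Its \term{value function} is $v(p):=\max_{a\in A}\sum_i q_iu(a,i)p_i$, and the optimal expected payoff under $\mu$ is $\mu[v]$. The randomization criterion \citep{lecam1964,torgersen1991} states that
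\begin{equation}\label{eq:criterion}
\delta(\mu,\nu)=\sup_v\big(\nu[v]-\mu[v]\big),
\end{equation}
with the supremum over all value functions. Let $\Delta_2(\mu,\nu)$ be the supremum of $|\mu[v]-\nu[v]|$ over problems with two actions, so that $\Delta_2\leq\Delta$.

For $S\subseteq\Theta$ with $|S|\geq2$, let $\Sigma_S:=\{\alpha\in(0,1)^S:\sum_i\alpha_i=1\}$ and $p^\alpha:=\prod_{i\in S}p_i^{\alpha_i}$. The \term{Hellinger transform} and the \term{Chernoff coefficient} of $\mu$ on $S$ are
\[
H^\mu_S(\alpha):=\mu[p^\alpha]\in[0,1],
\qquad
C_S(\mu):=\inf_{\alpha\in\Sigma_S}H^\mu_S(\alpha).
\]
Up to normalization, $-\log H_S^\mu(\alpha)$ is a multivariate R\'enyi divergence. The \term{Chernoff index} is $C(\mu):=\max_{|S|=2}C_S(\mu)$.

We use three standard properties.
\begin{itemize}
\item[(H1)] $H_S^{\mu^n}=(H_S^\mu)^n$. Since $\min_{i\in S}p_i\leq p^\alpha$, this gives $\mu^n[\min_{i\in S}p_i]\leq C_S(\mu)^n$.
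\item[(H2)] $C_S(\mu)\leq C_T(\mu)$ whenever $T\subseteq S$.\footnote{For $\alpha\in\Sigma_T$ and $\beta\in\Sigma_S$, H\"older's inequality gives $H_S^\mu((1-\varepsilon)\alpha+\varepsilon\beta)\leq H_T^\mu(\alpha)^{1-\varepsilon}$.}
\item[(H3)] $\mu|S$ and $\nu|S$ are equivalent if and only if $H^\mu_T=H^\nu_T$ for all $T\subseteq S$ with $|T|\geq 2$ \citep[see][]{torgersen1991}.
\end{itemize}
Note also that either $\mu[\min_{i\in S}p_i]=0$ and $H^\mu_S\equiv0$, or else $C_S(\mu)>0$.

\section{Main Results}

\subsection{The Distance}

Given $\mu$ and $\nu$, call $S\subseteq\Theta$ a \term{disagreement set} if $\mu|S$ and $\nu|S$ are not equivalent. The family $\D$ of such sets contains no singletons and is closed under taking supersets. Define
\[
\rho(\mu,\nu):=\max_{S\in\D}\max\{C_S(\mu),C_S(\nu)\}.
\]
Throughout, a maximum over the empty set is zero.

\begin{theorem}\label{thm:distance}
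For all experiments $\mu$ and $\nu$,
\[
\lim_{n\to\infty}\Delta(\mu^n,\nu^n)^{1/n}=\lim_{n\to\infty}\Delta_2(\mu^n,\nu^n)^{1/n}=\rho(\mu,\nu).
\]
Moreover, $\Delta(\mu^n,\nu^n)\leq3^k\rho(\mu,\nu)^n$ for every $n$.
\end{theorem}

The theorem allows unbounded likelihood ratios, signals that rule out states, and states with identical distributions. By (H2), only the minimal disagreement sets matter. If $C(\mu)>C(\nu)$, a pair attaining $C(\mu)$ is a disagreement set, and we recover (\ref{eq:old}).

For the upper bound, we split a value function into one term for each set $S$ of states. The term for $S$ is at most a constant times $\min_{i\in S}p_i$ in absolute value, and it has the same expectation under both samples unless $S\in\D$. For the lower bound, we must exclude any further cancellation. Hellinger transforms are analytic, so two different transforms cannot coincide on an open set of weights. This lets us reweight the states, at an arbitrarily small exponential cost, so that the two samples have different error exponents.

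The following example shows that sets of every size are needed.

\begin{example}\label{ex:parity}
Let $k\geq3$ and $z\in(0,1)$. The signals of $\mu$ are the strings $x\in\{0,1\}^\Theta$ with an even number of ones, and those of $\nu$ are the strings with an odd number. In both experiments, $x$ has probability $z^{x_i}/(2^{k-2}(1+z))$ in state $i$. Any $k-1$ coordinates are equidistributed over either parity class, so the experiments are equivalent on every proper subset of $\Theta$. On $\Theta$ their Hellinger transforms are
\[
\frac{\prod_i(1+z^{\alpha_i})\pm\prod_i(1-z^{\alpha_i})}{2^{k-1}(1+z)},
\]
with the plus sign for $\mu$. Hence $\D=\{\Theta\}$. By symmetry and convexity, equal weights minimize all the transforms. For $k=3$ and $z=1/64$ we obtain
\[
C(\mu)=C(\nu)=\tfrac{81}{130},\qquad C_\Theta(\mu)=\tfrac{76}{130},\qquad C_\Theta(\nu)=\tfrac{49}{130}.
\]
Each sample is at distance $(81/130)^{n+o(n)}$ from full information, but at distance $(76/130)^{n+o(n)}$ from the other.
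\end{example}

\subsection{One-Sided Deficiencies}

We next ask which direction of simulation accounts for the distance. The \term{agreement graph} on $\Theta$ joins two states $i,j$ when $\{i,j\}\notin\D$. Let $\D_2$ be the family of disagreement sets with two elements. Let $\D_c$ be the family of disagreement sets that induce a connected subgraph. Define
\[
\sigma(\mu,\nu):=\max\Big\{\max_{S\in\D_2}C_S(\mu),\ \max_{S\in\D_c}\max\{C_S(\mu),C_S(\nu)\}\Big\}.
\]
A minimal disagreement set with at least three elements is a clique. Thus every minimal disagreement set belongs to $\D_2\cup\D_c$, and $\rho(\mu,\nu)=\max\{\sigma(\mu,\nu),\sigma(\nu,\mu)\}$.

\begin{theorem}\label{thm:direction}
Suppose that within each of $\mu$ and $\nu$, the signal distributions are mutually absolutely continuous.
\begin{enumerate}
\item $\delta(\mu^n,\nu^n)\leq(k+1)6^k\sigma(\mu,\nu)^n$ for every $n$.
\item If $\sigma(\mu,\nu)$ is attained by a set in $\D_c$, or by a pair $S\in\D_2$ with $C_S(\mu)\geq C_S(\nu)$, then $\delta(\mu^n,\nu^n)^{1/n}\to\sigma(\mu,\nu)$.
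\end{enumerate}
In particular, $\delta(\mu^n,\nu^n)^{1/n}\to\rho(\mu,\nu)$ if and only if $\sigma(\mu,\nu)=\rho(\mu,\nu)$.
\end{theorem}

Pairs and connected sets play different roles. On a pair, the experiment with the smaller coefficient has an advantage in simulating the other. On a connected set it has none. Intuitively, an accurate simulation must nearly preserve the likelihood ratio along each edge of the agreement graph, and hence all likelihood ratios in the set. In Example~\ref{ex:parity}, both deficiencies are $(76/130)^{n+o(n)}$, although $\nu^n$ is exponentially better at excluding a state.

\subsection{Sample Sizes with Exact Dominance}

The hypothesis in the second part of Theorem~\ref{thm:direction} cannot simply be dropped, because the limit may fail to exist. Let $\N=\{1,2,\ldots\}$, and let $N(\mu,\nu)$ be the set of $n\in\N$ for which $\mu^n$ Blackwell dominates $\nu^n$.

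\begin{theorem}\label{thm:semigroup}
Let $k\geq3$.
\begin{enumerate}
\item A set $N\subseteq\N$ equals $N(\mu,\nu)$ for some $\mu,\nu$ if and only if it is closed under addition.
\item There are $\mu,\nu$ with $\delta(\mu^n,\nu^n)=0$ for all even $n$ and $\delta(\mu^n,\nu^n)\geq10^{-n}/30$ for all odd $n$.
\end{enumerate}
In both parts the experiments can be chosen with finitely many signals, each of positive probability in every state.
\end{theorem}

For three states, the second part is witnessed by the following experiments, where rows are states and columns are signals:
\begin{equation}\label{eq:example}
\mu=\frac1{10}\begin{pmatrix}4&4&2\\4&1&5\\1&4&5\end{pmatrix},
\qquad
\nu=\frac1{10}\begin{pmatrix}2&8\\1&9\\1&9\end{pmatrix}.
\end{equation}
With two states, \citet{mu2021} show that dominance at one sample size implies dominance at all large sample sizes, provided the experiments are bounded and differ in both their largest and their smallest likelihood ratios. The experiments in (\ref{eq:example}) meet this condition on every pair of states, so the implication does not extend to three states.

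\section{Application}\label{sec:application}

Suppose first that each observation from $\mu$ is replaced by a summary, which may be random. The summaries form an experiment $\nu$ that $\mu$ dominates, and $\delta(\nu^n,\mu^n)$ is the largest payoff that can be lost by keeping only the summaries.

\begin{claim}\label{cl:summary}
If $\mu$ Blackwell dominates $\nu$, then $\delta(\nu^n,\mu^n)^{1/n}\to\max_{S\in\D_2}C_S(\nu)$.
\end{claim}

The loss is therefore governed by the hardest pair of states among those for which the summary is not sufficient. If the summary is sufficient for every pair attaining $C(\nu)>0$, the loss is exponentially smaller than the distance from either sample to full information.

Suppose next that the sample sizes may differ. Chernoff's notion of efficiency matches $n$ observations from $\mu$ with $m$ observations from $\nu$ when $C(\mu)^n\approx C(\nu)^m$. This creates a tie by design, and one may hope that the matched samples are exponentially closer to each other than to full information.

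\begin{claim}\label{cl:matching}
Let $0<C(\mu)<1$ and $C(\nu)<1$. Suppose some pair $S$ with $C_S(\mu)=C(\mu)$ satisfies $H^\mu_S\neq(H^\nu_S)^r$ for every $r>0$. Then
\[
\lim_{n\to\infty}\Big(\inf_{m\in\N}\Delta(\mu^n,\nu^m)\Big)^{1/n}=C(\mu).
\]
\end{claim}

Thus matching can help at the exponential scale only if, on each hardest pair of $\mu$, the R\'enyi divergences of the two experiments are proportional across all orders in $(0,1)$. Gaussian location experiments are an example of this exceptional case.

\section{Discussions}

Theorem~\ref{thm:distance} and the triangle inequality give $\rho(\mu,\xi)\leq\max\{\rho(\mu,\nu),\rho(\nu,\xi)\}$. By (H3), $\rho$ vanishes only for equivalent experiments. It is therefore an ultrametric on equivalence classes. It is not continuous: an arbitrarily small perturbation can create a disagreement set and change the rate by a fixed amount.

Two questions lie beyond our results. We do not determine the subexponential factor in $\Delta(\mu^n,\nu^n)$. We also give only an upper bound on $\delta(\mu^n,\nu^n)$ when the second part of Theorem~\ref{thm:direction} does not apply. Theorem~\ref{thm:semigroup} shows that no limit formula can cover all of those cases.

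\newpage
\appendix

\section{Preliminaries}

We often use (\ref{eq:criterion}) in the following form. If $f(p)=\sup_{w\in W}w\cdot p$ for a nonempty set $W\subseteq[-B,B]^\Theta$, then
\begin{equation}\label{eq:test}
\nu[f]-\mu[f]\leq2kB\,\delta(\mu,\nu).
\end{equation}
For finite $W$, take the uniform prior, the action set $W$, and $u(w,i)=(w_i+B)/(2B)$. The value function is then $(f(p)+B\sum_ip_i)/(2kB)$. The general case follows by approximating $W$ with finite subsets. When $|W|=2$, the same construction gives $|\nu[f]-\mu[f]|\leq2kB\,\Delta_2(\mu,\nu)$. Applying (\ref{eq:test}) on the state space $S$ shows that $\mu^n[f]=\nu^n[f]$ if such an $f$ involves only the coordinates of a set $S\notin\D$.

In the rest of this section, fix $S\subseteq\Theta$ with $|S|\geq2$ and a state $o\in S$. Let $E:=\{t\in\R^S:t_o=0\}$, a space of dimension $d:=|S|-1$ with Lebesgue measure and the supremum norm. We use $(\alpha_j)_{j\neq o}$ as coordinates on $\Sigma_S$ and regard gradients as elements of $E$. Inequalities between vectors are coordinatewise, and $\one=(1,\ldots,1)$.

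\subsection{Conjugates}

The function $H^\mu_S$ is the Laplace transform of the law of $(\log(p_j/p_o))_{j\in S\setminus\{o\}}$ under $\mu_o$, restricted to the event $\min_{i\in S}p_i>0$. Unless it vanishes identically, $\Lambda_\mu:=\log H^\mu_S$ is therefore convex and real analytic on $\Sigma_S$. It is also bounded, with infimum $\log C_S(\mu)$.

For any bounded, convex, real analytic $\Lambda:\Sigma_S\to\R$, define
\[
\Lambda^*(s):=\inf_{\alpha\in\Sigma_S}\{\alpha\cdot s+\Lambda(\alpha)\}\quad(s\in\R^S),
\qquad
\tau(\alpha):=-\nabla\Lambda(\alpha)\in E.
\]
The function $\Lambda^*$ is concave, nondecreasing, and $1$-Lipschitz, and $\Lambda^*(s+a\one)=\Lambda^*(s)+a$ for $a\in\R$.

\begin{lemma}\label{lem:conjugate}\
\begin{enumerate}
\item For $\alpha\in\Sigma_S$, the function $s\mapsto\Lambda^*(s)-\alpha\cdot s$ has maximum $\Lambda(\alpha)$, and $\tau(\alpha)$ is its only maximizer in $E$. For each $\varepsilon>0$ there is $\gamma>0$ such that
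\[
\Lambda^*(t)-\alpha\cdot t\leq\Lambda(\alpha)-\gamma\|t-\tau(\alpha)\|
\quad\text{for all } t\in E \text{ with } \|t-\tau(\alpha)\|\geq\varepsilon .
\]
\item For $s\in\R^S$ and $\varepsilon>0$, the following subset of $\Sigma_S$ is open and nonempty:
\[
U(s,\varepsilon):=\Big\{\alpha:\max_{i\in S}\big(\tau_i(\alpha)-s_i\big)-\alpha\cdot\big(\tau(\alpha)-s\big)<\varepsilon\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First part:} By definition $\Lambda^*(s)-\alpha\cdot s\leq\Lambda(\alpha)$, with equality exactly when $\alpha$ minimizes the convex function $\beta\mapsto\beta\cdot s+\Lambda(\beta)$. For $s\in E$ this means $s=\tau(\alpha)$. Compactness gives the displayed bound on the sphere of radius $\varepsilon$ around $\tau(\alpha)$, and concavity extends it outward along rays.

{\bf Second part:} Openness follows from continuity of $\tau$. Let $\eta:=\varepsilon/|S|$. Since $\Lambda$ is bounded, $\Lambda(\alpha)+\alpha\cdot s-\eta\sum_{i\in S}\log\alpha_i$ has a minimizer $\alpha\in\Sigma_S$. The first-order conditions read
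\[
\tau_i(\alpha)-s_i=\kappa-\eta/\alpha_i\quad(i\in S),\qquad\text{where }\kappa:=\eta/\alpha_o-s_o .
\]
These numbers are all below $\kappa$, and their $\alpha$-average is $\kappa-\varepsilon$. Hence $\alpha\in U(s,\varepsilon)$.
\end{proof}

\subsection{Probes}

A \term{probe} on $S$ is a continuous homogeneous function $g:\R_+^S\to\R$, not identically zero, such that $|g(p)|\leq K\min_{i\in S}p_i$ for some constant $K$. It may change sign. For $t\in\R^S$ and any function $f$ on $\R_+^S$, write $f_t(p):=f((e^{t_i}p_i)_{i\in S})$.

If $H_S^\mu\equiv0$, then $\mu^n[g_t]=0$ for all $n$ and $t$. Otherwise, the bound $|g_{nt}(p)|\leq Ke^{n\alpha\cdot t}p^\alpha$ and (H1) give
\begin{equation}\label{eq:chernoff}
|\mu^n[g_{nt}]|\leq Ke^{n\Lambda_\mu^*(t)} .
\end{equation}

For $\alpha\in\Sigma_S$, let $M(\alpha):=\int_Ee^{-\alpha\cdot t}g_t(\one)\,dt$. The integrand is bounded in absolute value by $K\exp(-\|t\|\min_i\alpha_i)$. Thus $M$ is the Laplace transform of a nonzero continuous function, and it converges absolutely on $\Sigma_S$. By analyticity and uniqueness of Laplace transforms, $M$ does not vanish identically on any nonempty open subset of $\Sigma_S$.

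If $p$ is strictly positive and $x_i=\log(p_i/p_o)$, then $g_t(p)=p_o\,g_{t+x}(\one)$. Translating $t$ gives $\int_Ee^{-\alpha\cdot t}g_t(p)\,dt=M(\alpha)p^\alpha$. If some $p_i$ is zero, both sides vanish. The same calculation for $|g|$ justifies Fubini's theorem, and so
\begin{equation}\label{eq:laplace}
\int_Ee^{-\alpha\cdot t}\mu^n[g_t]\,dt=M(\alpha)H^\mu_S(\alpha)^n .
\end{equation}

\begin{lemma}\label{lem:single}
Let $g$ be a probe on $S$ and suppose $H_S^\mu\not\equiv0$. For every $s\in\R^S$,
\[
\lim_{n\to\infty}\frac1n\log\sup_{t\leq ns}|\mu^n[g_t]|=\Lambda^*_\mu(s).
\]
\end{lemma}

For $g(p)=\min_ip_i$ the supremum is attained at $t=ns$. With $s=0$, this case is the known error exponent for excluding a state \citep{torgersen1981,mishra2024}.

\begin{proof}
The upper bound follows from (\ref{eq:chernoff}) and monotonicity of $\Lambda_\mu^*$.

For the lower bound, fix $\varepsilon>0$ and apply Lemma~\ref{lem:conjugate} to $\Lambda_\mu$. Choose $\alpha\in U(s,\varepsilon)$ with $M(\alpha)\neq0$. Let $Q\subseteq E$ be the closed ball of radius $\varepsilon$ around $\tau(\alpha)$. Substitute $nt$ for $t$ in (\ref{eq:laplace}), and use (\ref{eq:chernoff}) and Lemma~\ref{lem:conjugate} outside $Q$. This yields
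\[
|M(\alpha)|\leq n^d\int_Qe^{-n(\alpha\cdot t+\Lambda_\mu(\alpha))}|\mu^n[g_{nt}]|\,dt
+Kn^d\int_{E\setminus Q}e^{-n\gamma\|t-\tau(\alpha)\|}\,dt .
\]
The last term tends to zero. Hence there is $b>0$ such that, for all large $n$, some $t\in Q$ satisfies
\[
|\mu^n[g_{nt}]|\geq b\,n^{-d}e^{n(\alpha\cdot t+\Lambda_\mu(\alpha))}.
\]
Put $a:=\max_i(t_i-s_i)$ and $t':=n(t-a\one)$. Then $t'\leq ns$ and $g_{t'}=e^{-na}g_{nt}$. Because $\alpha\in U(s,\varepsilon)$ and $t\in Q$, we have $a-\alpha\cdot(t-s)\leq3\varepsilon$. Therefore
\[
|\mu^n[g_{t'}]|\geq b\,n^{-d}e^{n(\alpha\cdot s+\Lambda_\mu(\alpha)-3\varepsilon)}\geq b\,n^{-d}e^{n(\Lambda_\mu^*(s)-3\varepsilon)} .
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

The next lemma excludes cancellation between two samples. It allows unequal sample sizes for use in Claim~\ref{cl:matching}.

\begin{lemma}\label{lem:separation}
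Let $g$ be a probe on $S$, and let $r>0$ satisfy $H^\mu_S\neq(H^\nu_S)^r$. Along any sequence of pairs $(n,m)$ with $n\to\infty$ and $m/n\to r$,
\[
\liminf\Big(\sup_{t\leq0}\big|\mu^n[g_t]-\nu^m[g_t]\big|\Big)^{1/n}\geq C_S(\mu).
\]
For $r=1$ and $m=n$, the lower limit is thus at least $\max\{C_S(\mu),C_S(\nu)\}$, by symmetry.
\end{lemma}

\begin{proof}
We may assume $c:=C_S(\mu)>0$. If $H^\nu_S\equiv0$, apply Lemma~\ref{lem:single} with $s=0$. Otherwise let $\Lambda:=\Lambda_\mu$ and $\Gamma:=r\Lambda_\nu$, so that $\Lambda\neq\Gamma$. Fix $\varepsilon>0$ and consider the open set
\[
O:=\{s\in\R^S: s_i<0\text{ for all }i,\ \Lambda^*(s)>\log c-\varepsilon\}.
\]

We first show that $\Lambda^*(s)\neq\Gamma^*(s)$ for some $s\in O$. Suppose instead that the two functions agree on $O$. Let $\tau$ and $U$ be those associated with $\Lambda$, and take any $\alpha\in U(0,\varepsilon)$. Choose $\kappa$ with
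\[
\max_i\tau_i(\alpha)<\kappa<\alpha\cdot\tau(\alpha)+\varepsilon,
\]
and let $s^\alpha:=\tau(\alpha)-\kappa\one$. By Lemma~\ref{lem:conjugate}, $s^\alpha$ maximizes $\Lambda^*(s)-\alpha\cdot s$, and
\[
\Lambda^*(s^\alpha)=\Lambda(\alpha)+\alpha\cdot\tau(\alpha)-\kappa>\log c-\varepsilon .
\]
Hence $s^\alpha\in O$. It follows that $s^\alpha$ is a local maximizer of $\Gamma^*(s)-\alpha\cdot s$, with value $\Lambda(\alpha)$. By concavity it is a global maximizer, so Lemma~\ref{lem:conjugate} gives $\Gamma(\alpha)=\Lambda(\alpha)$. The analytic functions $\Lambda$ and $\Gamma$ then agree on the nonempty open set $U(0,\varepsilon)$, and hence everywhere. This is a contradiction.

Now fix $s\in O$ with $\Lambda^*(s)\neq\Gamma^*(s)$. By Lemma~\ref{lem:single},
\[
\sup_{t\leq ns}|\mu^n[g_t]|=e^{n\Lambda^*(s)+o(n)},
\qquad
\sup_{t\leq ns}|\nu^m[g_t]|=e^{n\Gamma^*(s)+o(n)} .
\]
For the second equality, apply the lemma to $\nu$ at $s/r$ and use $r\Lambda_\nu^*(s/r)=\Gamma^*(s)$. By homogeneity, replacing the bound $ms/r$ with $ns$ changes the logarithm of the supremum by at most $\|ms/r-ns\|=o(n)$.

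The two exponents differ and $ns\leq0$. The triangle inequality for the supremum norm therefore gives
\[
\sup_{t\leq0}\big|\mu^n[g_t]-\nu^m[g_t]\big|\geq e^{n\max\{\Lambda^*(s),\Gamma^*(s)\}+o(n)}\geq c^ne^{-n\varepsilon+o(n)} .
\]
Let $\varepsilon\to0$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:distance}}

Write $\rho=\rho(\mu,\nu)$. If $\D$ is empty, all the distances are zero, so assume it is not.

\medskip
\noindent{\bf Upper bound:} Let $v$ be a value function. For $T\subseteq\Theta$, let $p|_T$ agree with $p$ on $T$ and vanish elsewhere. For nonempty $S$, define
\[
v_S(p):=\sum_{T\subseteq S}(-1)^{|S\setminus T|}v(p|_T).
\]
Since $v(0)=0$, inclusion--exclusion gives
\begin{equation}\label{eq:mobius}
v(p|_T)=\sum_{\emptyset\neq S\subseteq T}v_S(p)\qquad\text{for every }T\subseteq\Theta .
\end{equation}
The function $v$ is $1$-Lipschitz in each coordinate. For any $i\in S$, we can pair the terms $T$ and $T\cup\{i\}$ in the definition of $v_S$. This shows that
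\begin{equation}\label{eq:min}
|v_S(p)|\leq2^{|S|-1}\min_{i\in S}p_i .
\end{equation}
If $S\notin\D$, every term of $v_S$ has the same expectation under $\mu^n$ and $\nu^n$. Hence, with $w:=\sum_{S\in\D}v_S$,
\begin{equation}\label{eq:cancel}
\nu^n[v]-\mu^n[v]=\nu^n[w]-\mu^n[w].
\end{equation}
By (\ref{eq:min}) and (H1), the right side is at most $\sum_{S\in\D}2^{|S|}\rho^n\leq3^k\rho^n$ in absolute value. The upper bound now follows from (\ref{eq:criterion}).

\medskip
\noindent{\bf Lower bound:} By (H2), $\rho$ is attained at a minimal disagreement set $S$. By minimality and (H3), $H^\mu_S\neq H_S^\nu$. Fix $o\in S$ and let
\[
g(p):=\sum_{T\subseteq S\setminus\{o\}}(-1)^{|T|}\max\Big\{0,\ p_o-\sum_{j\in T}p_j\Big\}.
\]
Each term is at most $p_o$ in absolute value. For $j\neq o$, the terms $T$ and $T\cup\{j\}$ sum to at most $p_j$ in absolute value. Thus $|g(p)|\leq2^{|S|-1}\min_{i\in S}p_i$. Since $g(\one)=1$, $g$ is a probe.

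For $t\leq0$, the function $g_t$ is a signed sum of $2^{|S|-1}$ maxima of two linear forms with coefficients in $[-1,1]$. The two-action form of (\ref{eq:test}) gives
\[
\big|\mu^n[g_t]-\nu^n[g_t]\big|\leq k2^k\Delta_2(\mu^n,\nu^n).
\]
By Lemma~\ref{lem:separation}, $\liminf_n\Delta_2(\mu^n,\nu^n)^{1/n}\geq\rho$. Together with $\Delta_2\leq\Delta$ and the upper bound, this proves the theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:direction}}

Write $\sigma=\sigma(\mu,\nu)$ and $\delta_n=\delta(\mu^n,\nu^n)$.

\subsubsection{First Part}

Take $v$ and $w$ as in (\ref{eq:cancel}). Every disagreement set contains a member of $\D_2\cup\D_c$, so (H2) gives $C_S(\mu)\leq\sigma$ for all $S\in\D$. By (\ref{eq:min}) and (H1), $|\mu^n[w]|\leq3^k\sigma^n$.

It remains to bound $\nu^n[w]$ from above. Given $p\in\R_+^\Theta$, let
\[
\theta(p):=\max_{S\in\D_c}\min_{i\in S}p_i,\qquad T:=\{i:p_i>\theta(p)\}.
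\]
Let $T_1,\ldots,T_\ell$ be the connected components of the agreement graph restricted to $T$. The set $T$ contains no member of $\D_c$, so no $T_j$ is in $\D$. Conversely, a set outside $\D$ is a clique. Hence the nonempty subsets of $T$ outside $\D$ are exactly the nonempty subsets of the components.

By (\ref{eq:min}), $v_S(p|_T)=0$ unless $S\subseteq T$, in which case $v_S(p|_T)=v_S(p)$. Therefore (\ref{eq:mobius}) and subadditivity of $v$ give
\[
w(p|_T)=v(p|_T)-\sum_{j=1}^\ell v(p|_{T_j})\leq0 .
\]
The function $w$ is $3^k$-Lipschitz in each coordinate, and the coordinates of $p$ outside $T$ are at most $\theta(p)$. Thus $w(p)\leq k3^k\theta(p)$. Finally, (H1) gives $\nu^n[\theta]\leq\sum_{S\in\D_c}C_S(\nu)^n\leq2^k\sigma^n$. By (\ref{eq:criterion}) and (\ref{eq:cancel}), $\delta_n\leq(3^k+k6^k)\sigma^n$.

\subsubsection{Second Part}

We treat connected sets and pairs in turn. The first lemma does not require absolute continuity.

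\begin{lemma}\label{lem:connected}
If $S$ induces a connected subgraph of the agreement graph and $H^\mu_S\neq H^\nu_S$, then
\[
\liminf_{n\to\infty}\delta_n^{1/n}\geq\max\{C_S(\mu),C_S(\nu)\}>0 .
\]
\end{lemma}

\begin{proof}
The maximum is positive because the two transforms cannot both vanish identically. Choose a nonzero homogeneous function $g$ on $\R^S_+$ that is smooth on the open orthant and whose support meets the unit sphere in a compact subset of that orthant. Then $g$ is a probe with bounded gradient. Let
\[
h(p):=\sum_{\{i,j\}}\sqrt{p_i^2+p_j^2},
\]
where the sum is over the edges of the agreement graph inside $S$. At a strictly positive $p$, the second derivative of $h$ in direction $z$ is
\[
\sum_{\{i,j\}}\frac{(p_jz_i-p_iz_j)^2}{(p_i^2+p_j^2)^{3/2}} .
\]
By connectedness, this vanishes only when $z$ is proportional to $p$.

The Hessians of both $g$ and $h$ annihilate $p$ and are homogeneous of degree $-1$. So it suffices to compare them at unit vectors $p$ in the support of $g$ and in unit directions $z$ orthogonal to $p$. These pairs $(p,z)$ form a compact set. Hence there is $b>0$ such that $bh+g$ and $bh-g$ are both convex.

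These two functions are homogeneous, with partial derivatives bounded by some $B$. Each is therefore the supremum of its tangent linear forms, whose coefficients lie in $[-B,B]$. The same bound holds for $bh_t\pm g_t$ whenever $t\leq0$. Moreover, $\mu^n[h_t]=\nu^n[h_t]$, because each term of $h_t$ involves only a pair outside $\D$. Applying (\ref{eq:test}) with both signs gives
\[
\big|\mu^n[g_t]-\nu^n[g_t]\big|\leq2kB\,\delta_n\qquad\text{for all }t\leq0 .
\]
Lemma~\ref{lem:separation} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pair}
Under the assumption of Theorem~\ref{thm:direction}, let $S\in\D_2$ satisfy $c:=C_S(\mu)\geq C_S(\nu)$. Then $\liminf_n\delta_n^{1/n}\geq c$.
\end{lemma}

\begin{proof}
Write $S=\{o,j\}$. Identify $E$ with $\R$ and $\alpha\in\Sigma_S$ with $\alpha_j\in(0,1)$. Both Hellinger transforms are positive, and they differ by (H3). Take the probe $g(p)=\min\{p_o,p_j\}$, for which $M>0$, and let
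\[
D_n(t):=\mu^n[g_t]-\nu^n[g_t].
\]
Applying (\ref{eq:test}) to $-g_t$ gives $D_n(t)\leq2ke^{|t|}\delta_n$. Suppose the lemma fails. Then there are $\eta>0$ and a subsequence, to which we now restrict $n$, such that
\begin{equation}\label{eq:small}
D_n(t)\leq2k\,c^ne^{|t|-\eta n}\qquad\text{for all }t\in\R .
\end{equation}

{\it Step 1: the transforms have a common minimizer with value $c$.} Let $|t|<\eta/2$. If $\Lambda_\mu^*(t)>\Lambda_\nu^*(t)$, Lemma~\ref{lem:single} would give
\[
D_n(nt)=e^{n\Lambda_\mu^*(t)+o(n)}\geq c^ne^{-n|t|+o(n)},
\]
contrary to (\ref{eq:small}). Hence $\Lambda_\mu^*\leq\Lambda_\nu^*$ near zero, and in particular $C_S(\nu)=c$.

By mutual absolute continuity, $H^\nu_S$ tends to $1$ at both ends of $(0,1)$. Since it never exceeds $1$, it has a minimizer $\alpha\in(0,1)$. For $t$ near zero,
\[
\Lambda_\mu^*(t)-\alpha t\leq\Lambda_\nu^*(t)-\alpha t\leq\Lambda_\nu(\alpha)=\log c=\Lambda_\mu^*(0).
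\]
Thus zero maximizes the concave function $\Lambda_\mu^*(t)-\alpha t$. By Lemma~\ref{lem:conjugate}, $\Lambda_\mu(\alpha)=\log c$, and there is $\gamma>0$ such that
\begin{equation}\label{eq:tail}
\Lambda_\mu^*(t)-\alpha t\leq\log c-\gamma|t|\qquad\text{for }|t|\geq\eta/4 .
\end{equation}

{\it Step 2: the one-sided bound becomes two-sided.} For $\beta\in(0,1)$, let $I_n(\beta):=\int e^{-\beta t}|D_n(t)|\,dt$. By Step 1 and (\ref{eq:laplace}), $\int e^{-\alpha t}D_n(t)\,dt=0$. Hence
\[
I_n(\alpha)=2\int e^{-\alpha t}\max\{D_n(t),0\}\,dt .
\]
For $|t|\leq\eta n/4$, the integrand is at most $2k\,c^ne^{-\eta n/2}$ by (\ref{eq:small}). For larger $|t|$, it is at most $e^{-\alpha t}\mu^n[g_t]\leq c^ne^{-\gamma|t|}$ by (\ref{eq:chernoff}) and (\ref{eq:tail}). So there is $\eta'>0$ with $I_n(\alpha)\leq(ce^{-\eta'})^n$ for all large $n$ in the subsequence.

{\it Step 3: contradiction.} Fix $\beta\in(0,1)$ different from $\alpha$. By (\ref{eq:laplace}), $I_n(\beta)\leq2M(\beta)$. For $x\in(0,1)$, let $\alpha_x:=(1-x)\alpha+x\beta$. Then (\ref{eq:laplace}) and H\"older's inequality give
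\[
M(\alpha_x)\big|H_S^\mu(\alpha_x)^n-H_S^\nu(\alpha_x)^n\big|\leq I_n(\alpha_x)\leq(ce^{-\eta'})^{n(1-x)}(2M(\beta))^x .
\]
By analyticity, $H_S^\mu(\alpha_x)\neq H_S^\nu(\alpha_x)$ for all small $x>0$. For such $x$, taking $n$th roots yields
\[
c\leq\max\{H_S^\mu(\alpha_x),H_S^\nu(\alpha_x)\}\leq(ce^{-\eta'})^{1-x}.
\]
This fails as $x\to0$.
\end{proof}

We can now finish the proof. Under mutual absolute continuity, dominated convergence shows that $H^\mu_T$ is a boundary limit of $H_S^\mu$ for every $T\subsetneq S$, and likewise for $\nu$. By (H3), $H^\mu_S\neq H^\nu_S$ for every $S\in\D$. The second part therefore follows from the first part and Lemmas~\ref{lem:connected} and~\ref{lem:pair}.

The last assertion is trivial if $\D$ is empty. Otherwise, suppose $\sigma=\rho(\mu,\nu)$. Any pair attaining $\sigma$ then satisfies $C_S(\mu)=\rho(\mu,\nu)\geq C_S(\nu)$, so the second part applies. If instead $\sigma<\rho(\mu,\nu)$, the first part rules out convergence to $\rho(\mu,\nu)$.\hfill$\square$

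\subsection{Proof of Theorem~\ref{thm:semigroup}}

It suffices to construct the experiments for $\Theta=\{1,2,3\}$. Further states can be made copies of state $3$ in both experiments, which changes neither dominance nor deficiency.

We use one observation in both parts. Let $\xi$ have two signals, whose likelihood vectors satisfy $p_2=p_3$ and have ratios $p_1/p_2$ equal to $r_0<r_1$. Then $\xi$ dominates every finite-signal experiment whose likelihood vectors satisfy $p_2=p_3$ and $p_1/p_2\in[r_0,r_1]$. Indeed, each such vector is a nonnegative combination of the two vectors of $\xi$. In either experiment the vectors sum to $\one$, so linear independence shows that the coefficients form a Markov kernel.

\subsubsection{First Part}

Since dominance is preserved by products, $N(\mu,\nu)$ is closed under addition. Conversely, let $N$ be closed under addition. For $N=\N$ take $\mu=\nu$. For $N=\emptyset$ take $\mu$ uninformative and $\nu$ informative. In all other cases $N$ is generated by finitely many integers $n_1,\ldots,n_L\geq2$, for instance by its least elements in the residue classes modulo $\min N$ that it meets.

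Choose distinct primes $\pi_1,\ldots,\pi_L$ and a small $a>0$. For each $\ell$, give $\mu$ two signals $x_\ell$ and $y_\ell$ with likelihood vectors
\[
a\big(2,\ \pi_\ell,\ \pi_\ell^{-1}\big)\qquad\text{and}\qquad a\big(2,\ \pi_\ell^{-(n_\ell-1)},\ \pi_\ell^{\,n_\ell-1}\big).
\]
One more signal $x_0$ carries the remaining probability, which exceeds $1/2$ in every state when $a$ is small. Every signal then satisfies $p_1\leq2\sqrt{p_2p_3}$, strictly so only for $x_0$. Let $\nu$ have two signals, the first with likelihood vector $(2\varepsilon,\varepsilon,\varepsilon)$, where $\varepsilon\in(0,1/2)$ is chosen below.

Every signal of $\mu^n$ satisfies
\begin{equation}\label{eq:amgm}
p_1\leq2^n\sqrt{p_2p_3}\leq2^{n-1}(p_2+p_3).
\end{equation}
Suppose $\mu^n$ dominates $\nu^n$. The vector $\varepsilon^n(2^n,1,1)$ of $\nu^n$ is then a nonnegative combination of likelihood vectors of $\mu^n$. It satisfies $p_1=2^{n-1}(p_2+p_3)$, so some signal of $\mu^n$ gives equality throughout (\ref{eq:amgm}). That signal contains no $x_0$ and has $p_2=p_3$. If it contains $b_\ell$ copies of $y_\ell$, unique factorization forces it to contain $(n_\ell-1)b_\ell$ copies of $x_\ell$. Hence $n=\sum_\ell n_\ell b_\ell\in N$.

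For the reverse inclusion, let $n=n_\ell$. Under $\mu^n$, the string $(x_\ell,\ldots,x_\ell,y_\ell)$ has likelihood vector $(2^nb,b,b)$ for some $b>0$. Its indicator is a two-signal experiment with $p_2=p_3$ and ratios
\[
r_0=\frac{1-2^nb}{1-b}<1,\qquad r_1=2^n .
\]
The signals of $\nu^n$ have $p_2=p_3$ and ratios between $((1-2\varepsilon)/(1-\varepsilon))^n$ and $2^n$. By the observation above, $\mu^n$ dominates $\nu^n$ for all small $\varepsilon$. A single $\varepsilon$ works for all $L$ generators, and closure under addition gives $N\subseteq N(\mu,\nu)$.

\subsubsection{Second Part}

Take the experiments in (\ref{eq:example}). Under $\mu^2$, the event that the first two signals occur once each has likelihood vector $(0.32,0.08,0.08)$. Its indicator has ratios $17/23$ and $4$. The ratios of $\nu^2$ are $64/81$, $16/9$, and $4$, all of which lie in that range. So $\mu^2$ dominates $\nu^2$, and the deficiency vanishes for all even $n$.

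Now let $n$ be odd. Consider a string in which the three signals of $\mu$ occur $a$, $b$, and $c$ times. Either $a\neq b$ or $c\geq1$, so its likelihood vector satisfies
\[
\frac{2^{n-1}(p_2+p_3)}{p_1}=5^c\,\frac{2^{a-b}+2^{b-a}}{2}\geq\frac54 .
\]
Thus $f(p):=\max\{0,\ 2^{-n}p_1-\frac25(p_2+p_3)\}$ has $\mu^n[f]=0$. Under $\nu^n$, the vector $10^{-n}(2^n,1,1)$ alone contributes $10^{-n}/5$ to $\nu^n[f]$. Inequality (\ref{eq:test}) with $k=3$ and $B=1$ gives $\delta(\mu^n,\nu^n)\geq10^{-n}/30$.\hfill$\square$

\subsection{Proof of Claim~\ref{cl:summary}}

Here $\delta(\mu^n,\nu^n)=0$, so $\delta(\nu^n,\mu^n)=\Delta(\mu^n,\nu^n)$. A minimal disagreement set with three or more elements would be a clique on which the Hellinger transforms differ, contradicting Lemma~\ref{lem:connected}. Hence all minimal disagreement sets are pairs. Since $p^\alpha$ is concave and homogeneous, Jensen's inequality gives $C_S(\mu)\leq C_S(\nu)$ for every $S$. The claim follows from Theorem~\ref{thm:distance}.\hfill$\square$

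\subsection{Proof of Claim~\ref{cl:matching}}

Let $c:=C(\mu)$, and let $\iota$ be the experiment that reveals the state. By Theorem~\ref{thm:distance}, $\Delta(\mu^n,\iota)\leq3^kc^n$ and $\Delta(\nu^m,\iota)\to0$. Hence $\inf_m\Delta(\mu^n,\nu^m)\leq3^kc^n$.

For the lower bound, it suffices to show that $\liminf\Delta(\mu^n,\nu^m)^{1/n}\geq c$ along every sequence with $n\to\infty$ and $m/n\to r\in[0,\infty]$. Let $g(p):=\min_{i\in S}p_i$. Applying (\ref{eq:test}) to $-g_t$ in both directions gives
\[
\big|\mu^n[g_t]-\nu^m[g_t]\big|\leq2k\,\Delta(\mu^n,\nu^m)\qquad\text{for all }t\leq0 .
\]
For $0<r<\infty$, Lemma~\ref{lem:separation} gives the bound.

For $r\in\{0,\infty\}$, take $t=0$. By Lemma~\ref{lem:single}, $\mu^n[g]^{1/n}\to c\in(0,1)$. On the other hand, $\nu[g]^m\leq\nu^m[g]\leq C_S(\nu)^m$, where $C_S(\nu)<1$, and $\nu[g]=0$ only if $C_S(\nu)=0$. Thus $\nu^m[g]^{1/n}$ tends to $0$ or $1$. It follows that $|\mu^n[g]-\nu^m[g]|^{1/n}$ tends to $c$ or $1$.\hfill$\square$

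\end{document}
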